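\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ab}{\lvert\cdot\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{des}[thm]{Desideratum}
\numberwithin{equation}{section}

\title{Theta lifts of tempered representations by descent along a Witt tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

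\begin{document}

\begin{abstract}
We give a short proof of the theorem of Atobe and Gan on the first occurrence indices and
$L$-parameters of theta lifts of tempered representations, for all symplectic-orthogonal,
metaplectic-orthogonal and unitary dual pairs over a $p$-adic field.
The general case is deduced from the almost equal rank case by an induction along a Witt tower,
which replaces their use of the local Gross--Prasad conjecture.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G(W)\times H(V)$ be a symplectic-orthogonal, metaplectic-orthogonal or unitary dual pair over a
$p$-adic field. Howe's theta correspondence attaches to an irreducible representation $\pi$ of $G(W)$
a representation of $H(V)$ which is irreducible or zero. We let $V$ vary in a Witt tower and write
$\theta_l(\pi)$ for this lift. The \emph{level} $l$ increases as $V$ shrinks, and $|l|\le 1$ is the
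case of (almost) equal rank. There are two questions.

\medskip
\noindent\textbf{Problem A.} At which levels is $\theta_l(\pi)$ nonzero?

\smallskip
\noindent\textbf{Problem B.} What is its $L$-parameter at those levels?
\medskip

For tempered $\pi$, both were answered by Atobe and Gan \cite{AG1}. We keep their terminology: if
$(\phi,\eta)$ is the $L$-parameter of $\pi$, then $\phi$ is its last name and $\eta$ its first name.
Here is a sample of their theorem, in which $S_j$ is the irreducible $j$-dimensional representation
of $\SL_2(\C)$.

\begin{thm}
Let $\pi$ be an irreducible tempered representation of $\Sp(W)$ with $L$-parameter $(\phi,\eta)$, and
let $l>0$ be odd. Then $\pi$ has a nonzero lift to the orthogonal group of some space of dimension
$\dim W+1-l$ and discriminant $1$ if and only if $\phi$ contains $S_1,S_3,\dots,S_l$, all but possibly
the last with odd multiplicity, and the values of $\eta$ on them alternate. The lift has last name
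$\phi-S_l$. Its first name is obtained from $\eta$ by reversing the signs on $S_1,S_3,\dots,S_{l-2}$.
\end{thm}

We reprove the whole theorem, namely \cite[Theorems 4.1, 4.3 and 4.5]{AG1}.

The proof in \cite{AG1} takes the case $|l|\le1$ as known. For the other levels, it finds the last
name from the poles of doubling $\gamma$-factors and a comparison of Plancherel measures across the
theta correspondence. It finds the first name from two see-saw identities and the Bessel and
Fourier--Jacobi cases of the local Gross--Prasad conjecture, with a computation of root numbers for
each kind of pair. The later descriptions of all theta lifts by Baki\'c--Hanzer \cite{BH} and
Lanard--M\'inguez \cite{LM} start from the theorem of \cite{AG1}.

We compare $\theta_l(\pi)$ with the neighbouring lift instead of with $\pi$. There are two steps.
\begin{itemize}
\item The top piece of Kudla's filtration shows that $\theta_{l-2}(\pi)$ is a subquotient of
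$\ab^{(l-1)/2}\rtimes\theta_l(\pi)$ (Lemma \ref{descent}).
\item If $\sigma$ and $\sigma'$ are tempered and $\sigma'$ is a subquotient of $\ab^x\rtimes\sigma$,
their parameters are related by a simple rule (Lemma \ref{key}). To see this, move $x$ to the
imaginary axis, where the parameters of all constituents are known, and follow the intertwining
operators.
\end{itemize}
An induction on $l$, common to all the dual pairs, then gives both names. We need no branching laws,
no doubling $\gamma$-factors, no comparison of Plancherel measures between $G$ and $H$, and no study of
subquotients of big theta lifts. The non-tempered lifts are handled by commuting two segments and by
a parity argument.

The results that we quote are stated in Sections \ref{theta} and \ref{LLC}, in Lemma \ref{kudla} and in
Appendix \ref{prasad}. Like \cite{AG1}, we use Howe duality, the conservation relation, Kudla's
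filtration, a proposition of Roberts and Gan--Takeda, the local Langlands correspondence (LLC), and
the case $|l|\le1$. Among the properties of the LLC we include the local intertwining relation. For
unitary and symplectic-orthogonal pairs it already underlies the case $|l|\le1$; for
metaplectic-orthogonal pairs it is an additional input, due to Arthur and Ishimoto. We do not reprove
the case $|l|\le1$, and its proofs at level $0$ in \cite{GS,GI2} do use the Bessel case of the
Gross--Prasad conjecture.

Several ideas below have earlier sources. Relating consecutive lifts by Jacquet modules goes back to
Kudla \cite{Ku} and is central to the work of Mui\'c \cite{Mu} and M{\oe}glin \cite{Moe}. Lemma
\ref{key} is close in content to the formulas for Jacquet modules of M{\oe}glin, Xu and Atobe (see
\cite{Xu,At2}), which rest on endoscopic character identities. We prove it directly, because we need
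it for subquotients and for all our groups. Factoring normalized intertwining operators in order to
compute first names is a known technique; see \cite{GI2,CZ,AGIKMS}. Section \ref{temp} refines
\cite[Proposition 3.1]{GT1}, and Lemma \ref{transfer} is a variant of a computation made there and in
\cite[\S5]{AG1}. From \cite{AG1} we also take the removal of pairs of summands in Proposition
\ref{last}, and the idea of reading a tempered going-up lift backwards.

Sections \ref{theta} and \ref{LLC} fix notation, and Section \ref{main} states the theorem in full.
The proof occupies Sections \ref{temp} and \ref{pf}. Appendix \ref{factors} converts our signs into
the root numbers of \cite{AG1}.

\section{Local theta correspondence}\label{theta}

\subsection{Fields, spaces and groups}
Let $F$ be a finite extension of $\mathbb{Q}_p$, with a nontrivial additive character $\psi$. Let $E$
be $F$ or a quadratic extension, let $c$ generate $\mathrm{Gal}(E/F)$, and put $\ab=\ab_E$ and
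$\psi_E=\psi\circ\tr_{E/F}$. If $E\ne F$, fix $\delta\in E^\times$ of trace zero and put
$\psi^E_2(x)=\psi_E(\delta x)$.

Fix $\epsilon=\pm1$, a Witt tower $\WW$ of $-\epsilon$-Hermitian spaces, and a Witt tower $\VV$ of
$\epsilon$-Hermitian spaces. For $W=W_n\in\WW$ and $V=V_m\in\VV$, of dimensions $n$ and $m$, let
$G=G(W)$ and $H=H(V)$ be the isometry groups. A symplectic group paired with an odd orthogonal group
is replaced by its metaplectic cover, whose representations are taken to be genuine. Put
$\epsilon_0=\epsilon$ if $E=F$, and $\epsilon_0=0$ otherwise. The level of the pair is
\[
l=n-m+\epsilon_0 .
\]
Its parity depends only on the towers. Define $\kappa\in\{1,2\}$ by $\kappa\equiv l\bmod 2$.
\emph{All levels, and all indices denoted by $j$, are congruent to $\kappa$ modulo $2$.}

We fix splitting characters $\chi_V,\chi_W$ as in \cite[\S3.2]{GI1}, constant along the towers. The
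character attached to a symplectic space is trivial. Exchanging $V$ and $W$ changes the sign of the
level, and everything we say about $G$ applies equally to $H$.

\subsection{Representations}
We absorb the splitting characters into the notation. On the side of $G$, we write $\tau\rtimes\pi$
for the normalized induction of $\chi_V\tau\otimes\pi$, and $R_k$ for the normalized Jacquet functor to
$\GL_k(E)\times G(W_{n-2k})$ followed by the twist by $\chi_V^{-1}$. On the side of $H$ we use
$\chi_W$. For metaplectic groups the genuine character $\chi_\psi$ of \cite[\S2.4]{GS} is absorbed
too. We write $A\le B$ if $A$ is a subquotient of $B$. For a representation $\tau$ of $\GL_k(E)$, put
$\tau^*={}^c\tau^\vee$ and $\tau_s=\tau\lvert\det\rvert^s$.

If $\lambda$ is an irreducible representation of $\GL_k(E)$, its exponent $e(\lambda)$ is the real
number for which $\lambda_{-e(\lambda)}$ has unitary central character. By Casselman's criterion, an
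irreducible $\pi$ is tempered (resp.\ square-integrable) if and only if $e(\lambda)\ge0$ (resp.\ $>0$)
for every irreducible $\lambda\otimes\pi'\le R_k(\pi)$ with $k>0$.

Let $\Delta[u,v]$ be the essentially square-integrable subrepresentation of
$\ab^u\times\ab^{u-1}\times\dots\times\ab^v$, and put $\St_a=\Delta[\frac{a-1}2,\frac{1-a}2]$. We use
Zelevinsky's results on these representations freely \cite{Ze}. In the Langlands classification,
$L(\Delta_1,\dots,\Delta_r;\pi_t)$ denotes the unique irreducible subrepresentation of
$\Delta_1\times\dots\times\Delta_r\rtimes\pi_t$. Here $\pi_t$ is tempered, the $\Delta_i$ are
essentially square-integrable, and $e(\Delta_1)\le\dots\le e(\Delta_r)<0$. The letters $\pi$ and
$\sigma$, with any decoration, always denote irreducible representations.

\subsection{Theta lifts and first occurrence}
Let $\omega_{V,W}$ be the Weil representation of $G\times H$. By Howe duality \cite{Wa1,GT2}, for given
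$\pi$ there is at most one $\sigma$ such that $\pi\boxtimes\sigma$ is a quotient of $\omega_{V,W}$.
Call it $\theta_l(\pi)$, and put $\theta_l(\pi)=0$ if there is none. We use the same notation for lifts
from $\VV$ to $\WW$, so that
\[
\sigma=\theta_l(\pi)\iff\pi=\theta_{-l}(\sigma).
\]
There is a largest level at which the lift of $\pi$ is nonzero, and the lift is nonzero at all smaller
levels \cite{Ku}.

The pair $(\pi,\VV)$ has a \emph{companion}. If $V$ is symplectic, it is $(\pi\otimes\det,\VV)$, and we
put $\sgn(V)=1$. Otherwise it is $(\pi,\VV')$, where $\VV'$ is the other tower with the same parity of
dimension and, if $E=F$, the same discriminant. These two towers are labelled $\VV^\pm$ as in
\cite[\S2.10]{AG1}, and $\sgn(V)$ denotes the label of $\VV$.

The conservation relation \cite{SZ} says that the largest levels for a pair and for its companion have
sum $-2$. Write them as $l(\pi)\ge-1$ and $-l(\pi)-2$. The two first occurrence indices are then
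\[
m^{\mathrm{down}}(\pi)=n+\epsilon_0-l(\pi),\qquad m^{\mathrm{up}}(\pi)=n+\epsilon_0+l(\pi)+2 .
\]
We say that $\VV$ is \emph{going-down} for $\pi$ if $\theta_{\kappa-2}(\pi)\ne0$; the largest level is
then $l(\pi)$. Otherwise $\VV$ is \emph{going-up}, the largest level is $-l(\pi)-2$, and $l(\pi)\ge0$.

\begin{prop}[{Roberts \cite{Ro}; Gan--Takeda \cite[Proposition 3.2]{GT1}}]\label{roberts}
Suppose that $k\ge0$ and that $\theta_{-k}(\pi)$ is nonzero and tempered. Then for $r\ge1$,
\[
\theta_{-k-2r}(\pi)=L\bigl(\ab^{-\frac{k+2r-1}2},\dots,\ab^{-\frac{k+3}2},\ab^{-\frac{k+1}2};
\theta_{-k}(\pi)\bigr).
\]
\end{prop}

\section{Parametrization of irreducible representations}\label{LLC}

\subsection{Parameters}
We use the LLC with the Whittaker data chosen in \cite[Appendix B]{AG1}. In keeping with our twisted
induction, \emph{the last name $\phi$ of a representation of $G$ means its usual parameter tensored
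with $\chi_V^{-1}$}. For $H$ we tensor with $\chi_W^{-1}$. On both sides $\phi$ is then a representation
of $W_E\times\SL_2(\C)$ which is conjugate self-dual of sign $(-1)^{\kappa-1}$. An irreducible
representation with this property is called \emph{good}; for example, $S_j$ is good for $j>0$.

Let $m_\phi(\rho)$ be the multiplicity of $\rho$ in $\phi$. The component group of $\phi$ has a basis
indexed by the good summands of $\phi$, so we regard the first name $\eta$ as a function from these
summands to $\{\pm1\}$. Its value on the central element is
$\eta(z_\phi)=\prod_\rho\eta(\rho)^{m_\phi(\rho)}$. We put $S_0=0$ and, when $\kappa=2$, we
\emph{define}
\[
\eta(S_0)=\beta_G=
\begin{cases}-1&\text{if $G$ is metaplectic and $\chi_V=\one$},\\ +1&\text{otherwise}.\end{cases}
\]

If $G$ is odd orthogonal, let $\nu(\pi)$ be the scalar by which $-1$ acts. This sign is the third
entry in the parameter of $\pi$. If $G$ is metaplectic, choose a preimage $\zeta$ of $-1$, view it in the
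cover of the Siegel Levi subgroup, and define $\nu(\pi)$ by $\pi(\zeta)=\nu(\pi)\chi_\psi(\zeta)$.
Finally, $\ep(\phi)$ is the root number at $1/2$, taken with respect to $\psi$ if $E=F$ and to
$\psi_2^E$ if $E\neq F$.

\subsection{Intertwining operators}
Let $\tau$ be an irreducible unitary square-integrable representation of $\GL_k(E)$, with parameter
$\phi_\tau$, and let $\Pi$ be a representation of $G$ of finite length. Let $P$ be the parabolic subgroup
from which $\tau_s\rtimes\Pi$ is induced. We consider the standard intertwining operators
\[
J(s,\tau,\Pi)=J_{P|\overline P}\circ J_{\overline P|P}\in\mathrm{End}(\tau_s\rtimes\Pi),
\qquad
M(s,\tau,\Pi)\colon\tau_s\rtimes\Pi\to\tau_{-s}\rtimes\Pi .
\]
The second is defined when $\tau^*\cong\tau$. It uses a fixed such isomorphism, and the Weyl group
representative of the references below, which centralizes $G$. Both operators are functorial in $\Pi$.
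If $\Pi$ is itself induced, they are meromorphic jointly in $s$ and the inducing parameter
\cite[IV.1]{Wa2}. Put
\[
\Gamma(s,\tau,\phi)=\gamma(s,\phi_\tau\otimes\phi^\vee,\psi_E)\,
\gamma(-s,\phi_\tau^\vee\otimes\phi,\psi_E^{-1}).
\]

\begin{des}\label{des}
Let $\pi$ be tempered with parameter $(\phi,\eta)$, and let $\tau$ be as above.
\begin{enumerate}
\item[(L1)] $\tau\rtimes\pi$ is a direct sum of tempered representations with last name
$\phi_\tau+\phi+\phi_{\tau^*}$, whose first names extend $\eta$. Every tempered representation with a
last name of this form arises in this way.
\item[(L2)] $L(\Delta_1,\dots,\Delta_r;\pi)$ has last name
$\phi+\sum_i(\phi_{\Delta_i}+\phi_{\Delta_i^*})$ and first name $\eta$.
\item[(L3)] If $G$ is not metaplectic, $\eta(z_\phi)=\sgn(W)$. If $G$ is metaplectic,
$\eta(z_\phi)=\nu(\pi)\ep(\phi\chi_V)$. If $G$ is orthogonal, $\pi\otimes\det$ has last name $\phi$ and
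first name $\rho\mapsto(-1)^{\dim\rho}\eta(\rho)$.
\item[(L4)] \textup{(Plancherel measure.)} $J(s,\tau,\pi)$ is the scalar
$f(s)\Gamma(s,\tau,\phi)^{-1}$, where the nonzero meromorphic function $f$ is the same for all tempered
representations of $G$.
\item[(L5)] \textup{(Local intertwining relation.)} If $\phi_\tau$ is a good summand of $\phi$, then
\[
\gamma(s,\phi_\tau\otimes\phi^\vee,\psi_E)\,M(s,\tau,\pi)
\]
is holomorphic at $s=0$, and its value there is the scalar $C\eta(\phi_\tau)$. The constant $C\ne0$ is
the same for all such representations of $G$.
\end{enumerate}
\end{des}

These properties are supplied by \cite{Ar,AGIKMS} for quasi-split symplectic and orthogonal groups, by
\cite{AG2,CZ} for full even orthogonal groups, by \cite{Is2} for the remaining odd orthogonal groups, by
\cite{Mok,KMSW} for unitary groups (see \cite[\S2]{GI2}), and by \cite{GS,Is1} for metaplectic groups. As
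in \cite{AG1}, we assume the LLC, and with it the hypotheses of those works.

Property (L5) is weaker than the usual statement, which specifies $C$. Besides the displayed factor, the
usual normalization involves constants independent of $\pi$ and an exterior square, symmetric square or
Asai $\gamma$-factor of $\chi_V\tau$. That factor is finite and nonzero at $s=0$ because $\phi_\tau$ is
good, so we have absorbed it into $C$.

\section{Main results}\label{main}

From now on $\pi$ is a tempered representation of $G(W_n)$ with parameter $(\phi,\eta)$, unless stated
otherwise. Let $\TT(\pi)$ consist of $\kappa-2$ and of the levels $l>0$ with the following properties:
\begin{itemize}
\item (chain) $S_j\subset\phi$ for $0<j\le l$;
\item (oddness) $m_\phi(S_j)$ is odd for $0<j<l$;
\item (alternation) $\eta(S_j)=-\eta(S_{j-2})$ for $2\le j\le l$.
\end{itemize}
Alternation for $j=2$ is the initial condition of \cite{AG1}. The set $\TT(\pi)$ is an initial segment of
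$\{\kappa-2,\kappa,\kappa+2,\dots\}$. For orthogonal $G$, (L3) gives $\TT(\pi\otimes\det)=\TT(\pi)$. Put
\[
\alpha(\pi)=\eta(z_\phi)\cdot
\begin{cases}
\eta(S_1)&\text{if $\kappa=1$ and $S_1\subset\phi$},\\
\ep(\phi)\ep(\phi\chi_V)\chi_V(-1)^{n/2}&\text{if $G$ is metaplectic},\\
\ep(\phi)&\text{if $\kappa=2$ and $G$ is orthogonal or unitary}.
\end{cases}
\]

\begin{thm}\label{main1}
\begin{enumerate}
\item We have $l(\pi)=\max\TT(\pi)$.
\item Suppose that $l(\pi)\ge0$, so that $\alpha(\pi)$ is defined. If $G$ is not odd orthogonal, $\VV$ is
going-down for $\pi$ if and only if $\sgn(V)=\alpha(\pi)$. If $G$ is odd orthogonal, the condition is
$\nu(\pi)=\alpha(\pi)$.
\end{enumerate}
\end{thm}

For good $\rho$, and with $\chi=\chi_V\chi_W$, put
\[
\xi(\rho)=
\begin{cases}
1&\text{if }\kappa=1,\\
\ep(\rho)&\text{if }\kappa=2,\ E\ne F,\\
\ep(\rho)\ep(\rho\chi)\chi(-1)^{\frac12\dim\rho}&\text{if }\kappa=2,\ E=F,
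\end{cases}
\qquad
\xi_l(\rho)=
\begin{cases}
-\xi(\rho)&\text{if $\rho=S_j$, $j<l$},\\
\xi(\rho)&\text{otherwise}.
\end{cases}
\]
These signs are symmetric in $V$ and $W$. By Lemma \ref{root}, $\xi_l$ is the product of root numbers that
appears in \cite{AG1}. By the same lemma, $\xi(S_j)$ has a value $\xi_*$ independent of $j>0$, and
\begin{equation}\label{beta}
\beta_H=-\xi_*\beta_G\qquad\text{if }\kappa=2 .
\end{equation}

\begin{thm}\label{main2}
Suppose that $\VV$ is going-down for $\pi$.
\begin{enumerate}
\item For $0\le l\le l(\pi)$, the lift $\theta_l(\pi)$ is tempered with parameter $(\phi-S_l,\ \xi_l\eta)$.
\item If $\kappa=1$, then $\theta_{-1}(\pi)$ has last name $\phi+S_1$, and its first name extends $\eta$.
\item For $k\ge2$, the last name of $\theta_{-k}(\pi)$ is that of $\theta_{2-k}(\pi)$ plus
$\ab^{\frac{k-1}2}+\ab^{\frac{1-k}2}$, and the first names agree.
\end{enumerate}
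\end{thm}

\begin{thm}\label{main3}
Suppose that $\VV$ is going-up for $\pi$. Put $l=l(\pi)$, and let $(\phi_\sigma,\eta_\sigma)$ be the
parameter of the first lift $\sigma=\theta_{-l-2}(\pi)$.
\begin{enumerate}
\item If $l=0$ or $m_\phi(S_l)$ is odd, then $\sigma$ is tempered and $\phi_\sigma=\phi+S_{l+2}$. We have
$\eta_\sigma=\xi_{l+2}\eta$ on the good summands of $\phi$, and $\eta_\sigma(S_{l+2})=-\eta_\sigma(S_l)$.
\item If $l>0$ and $m_\phi(S_l)=2h$, then $\sigma$ is not tempered, and
\[
\phi_\sigma=\phi-S_l+S_{l+1}\otimes\bigl(\ab^{1/2}+\ab^{-1/2}\bigr),\qquad\eta_\sigma=\xi_{l+2}\eta .
\]
Write $\pi\subset\St_l^{\times h}\rtimes\pi_0$ with $\pi_0$ tempered. Then
$m^{\mathrm{up}}(\pi_0)=m^{\mathrm{up}}(\pi)-2hl-2$. The first lift of $\pi_0$ to $\VV$ is
$\theta_{-l}(\pi_0)$, and it has parameter $(\phi-(2h-1)S_l,\ \eta_\sigma)$.
\item For $k\ge l+4$, the conclusion of Theorem \ref{main2}\,(3) holds.
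\end{enumerate}
\end{thm}

\begin{thm}\label{main4}
If $G$ is metaplectic, every nonzero lift $\sigma$ of $\pi$, in either tower, satisfies
$\nu(\sigma)=\eta(z_\phi)\ep(\phi\chi_V)\chi_V(-1)^{n/2}$.
\end{thm}

\section{Kudla's filtration and temperedness of theta lifts}\label{temp}

\subsection{Kudla's filtration}
In this subsection $\pi$ need not be tempered.

\begin{lem}[{\cite{Ku}; \cite[Lemma C.2]{GI1}}]\label{kudla}
At level $l$, the Jacquet module $R_k(\omega_{V_m,W_n})$, taken on the side of $H$, has a filtration with
successive quotients
\[
J^a=\Ind\Bigl(\lvert{\det}_{k-a}\rvert^{\frac{l+k-a}2}\otimes\Sc(\GL_a(E))\otimes
\omega_{V_{m-2k},W_{n-2a}}\Bigr),\qquad 0\le a\le k,
\]
and $J^0$ is a quotient of it. The induction is from the standard parabolic subgroup of type $(k-a,a)$ of
$\GL_k(E)$, and from the parabolic subgroup $P_a$ of $G$ with Levi factor $\GL_a(E)\times G(W_{n-2a})$. We put
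$J^a=0$ if $P_a$ does not exist. The two copies of $\GL_a(E)$ act on $\Sc(\GL_a(E))$ by translations, in such a
way that its irreducible quotients are the representations $\lambda\otimes\lambda^*$.
\end{lem}

\begin{lem}\label{descent}
If $\sigma=\theta_l(\pi)\ne0$, then $\theta_{l-2}(\pi)\le\ab^{\frac{l-1}2}\rtimes\sigma$.
\end{lem}

\begin{proof}
Take $k=1$ at level $l-2$. Then $J^0$ maps onto $\pi\boxtimes(\ab^{(l-1)/2}\otimes\sigma)$. Frobenius
reciprocity gives a nonzero map from the Weil representation of level $l-2$ to
$\pi\boxtimes(\ab^{(l-1)/2}\rtimes\sigma)$. Its image is $\pi\boxtimes I$ for a nonzero subrepresentation $I$
of finite length, and any irreducible quotient of $I$ is $\theta_{l-2}(\pi)$.
\end{proof}

\begin{lem}\label{transfer}
Suppose that $\sigma=\theta_l(\pi)$ embeds in $\Delta\rtimes\sigma_1$, where $\Delta$ is an essentially
square-integrable representation of $\GL_k(E)$. Then for some $\pi_1$ one of the following holds:
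\begin{enumerate}
\item[(i)] $\sigma_1=\theta_l(\pi_1)$ and $\Delta\otimes\pi_1\le R_k(\pi)$;
\item[(ii)] $\Delta=\Delta[u,v]$ with $v=\frac{l+1}2$, $\sigma_1=\theta_{l+2}(\pi_1)$ and
$\Delta[u,v+1]\otimes\pi_1\le R_{k-1}(\pi)$.
\end{enumerate}
If $u=v$, the last condition in \textup{(ii)} means that $\pi_1=\pi$.
\end{lem}

\begin{proof}
By Frobenius reciprocity, some $J^a$ has a nonzero map to $\pi\boxtimes(\Delta\otimes\sigma_1)$. Bernstein's
second adjointness turns it into a nonzero map
\[
\lvert{\det}_{k-a}\rvert^{\frac{l+k-a}2}\otimes\Sc(\GL_a(E))\otimes\omega_{V_{m-2k},W_{n-2a}}
\longrightarrow\overline R_{(k-a,a)}(\Delta)\otimes\sigma_1\otimes\overline R_a(\pi),
\]
where the bars denote Jacquet modules for the opposite parabolic subgroups. The module
$\overline R_{(k-a,a)}(\Delta)$ is a tensor product $\Delta''\otimes\Delta'$ of essentially square-integrable
representations, and $\Delta''$ must be the character on the left. So either $a=k$ and $\Delta'=\Delta$, or
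$a=k-1$, $\Delta=\Delta[u,\frac{l+1}2]$ and $\Delta'=\Delta[u,\frac{l+3}2]$.

Using a composition series, we may replace $\overline R_a(\pi)$ by an irreducible subquotient
$\lambda\otimes\pi_1$ and still have a nonzero map. Then $\lambda=\Delta'^*$, and $\pi_1\boxtimes\sigma_1$ is a
quotient of $\omega_{V_{m-2k},W_{n-2a}}$, which has level $l+2(k-a)$. Conjugating $\overline P_a$ to $P_a$ gives
$\Delta'\otimes\pi_1\le R_a(\pi)$.
\end{proof}

\subsection{Temperedness of theta lifts}

\begin{lem}\label{jac}
Suppose that $\St_j\otimes\pi_1\le R_j(\pi)$ with $j>0$. Put $h=\lfloor m_\phi(S_j)/2\rfloor$, and use
\textup{(L1)} to write $\pi\subset\St_j^{\times h}\rtimes\pi_0$ with $\pi_0$ tempered. Then $h\ge1$ and
$\pi_1\subset\St_j^{\times(h-1)}\rtimes\pi_0$. In particular, $\pi_1$ is tempered with last name $\phi-2S_j$.
\end{lem}

\begin{proof}
In the Grothendieck group, let $\St_j\otimes D(\Pi)$ be the part of $R_j(\Pi)$ whose first factor is $\St_j$.
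For $\Pi$ tempered and $\tau$ unitary square-integrable, we claim that
\[
D(\tau\rtimes\Pi)=\tau\rtimes D(\Pi)+
\begin{cases}2\,\Pi&\text{if }\tau=\St_j,\\0&\text{otherwise}.\end{cases}
\]
By the geometric lemma (see \cite{Ta}), $R_j(\tau\rtimes\Pi)$ is a sum of terms
$(\tau_1\times\tau_3^*\times\lambda)\otimes(\tau_2\rtimes\Pi')$. Here $\tau_1\otimes\tau_2\otimes\tau_3$ is a
Jacquet module of $\tau$, $\lambda\otimes\Pi'$ is a constituent of a Jacquet module of $\Pi$, and empty factors
are allowed. The exponents of $\tau_1$, $\tau_3^*$ and $\lambda$ are nonnegative, so they all vanish in a term
containing $\St_j$. Then one of the $\tau_i$ is the whole of $\tau$, and $\lambda$ is tempered by Casselman's
criterion. The terms with $\tau_2=\tau$ give $\tau\rtimes D(\Pi)$. In the other terms the first factor is
$\tau\times\lambda$ or $\tau^*\times\lambda$. This is irreducible, and is square-integrable only if $\lambda$ is
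empty. The claim follows.

Now $D$ vanishes on square-integrable representations. The representation $\pi_0$ embeds in one induced from
square-integrable representations, none of which is $\St_j$ by (L1). Hence $D(\pi_0)=0$, and
$D(\St_j^{\times h}\rtimes\pi_0)=2h\,\St_j^{\times(h-1)}\rtimes\pi_0$.
\end{proof}

\begin{prop}\label{tri}
Suppose that $\sigma=\theta_{-k}(\pi)$ is nonzero and not tempered. Then one of the following holds.
\begin{enumerate}
\item[(A)] $k\ge2$, $\theta_{2-k}(\pi)\ne0$, and the Langlands data of $\sigma$ are those of $\theta_{2-k}(\pi)$
together with $\ab^{\frac{1-k}2}$.
\item[(B)] $k\ge3$ and $\sigma=L(\St_{k-1}\ab^{-1/2};\sigma_1)$, where $\sigma_1=\theta_{2-k}(\pi_1)$ is tempered
and $\St_{k-2}\otimes\pi_1\le R_{k-2}(\pi)$.
\end{enumerate}
In particular, nonzero lifts of $\pi$ at levels $\ge-1$ are tempered.
\end{prop}

\begin{proof}
Put $v=\frac{1-k}2$. Consider any embedding $\sigma\subset\Delta\rtimes\sigma_1$ with $\Delta$ essentially
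square-integrable and $e(\Delta)<0$. Casselman's criterion excludes case (i) of Lemma \ref{transfer}. Hence (ii)
holds, and
\begin{equation}\label{end}
\Delta=\Delta[u,v]\quad\text{with }v\le u<-v .
\end{equation}
In particular $k\ge2$.

Write $\sigma=L(\Delta_1,\dots,\Delta_r;\sigma_t)$, and apply this with $\Delta=\Delta_1$ and
$\sigma_1=L(\Delta_2,\dots,\Delta_r;\sigma_t)$. If $u=v$, we get (A). If $u>v$, Casselman's criterion applied to
$\Delta[u,v+1]\otimes\pi_1$ gives $u+v\ge-1$. Since $u+v$ is a negative integer, $u=-v-1$. This gives (B), once
we know that $r=1$.

Suppose that $r\ge2$. By Lemma \ref{jac}, $\pi_1$ is tempered, so \eqref{end} applies to
$\sigma_1=\theta_{2-k}(\pi_1)$. It gives $\Delta_2=\Delta[u_2,v+1]$ with $u_2<-v-1$. This segment lies inside
that of $\Delta_1=\Delta[-v-1,v]$, so $\Delta_1\times\Delta_2\cong\Delta_2\times\Delta_1$. Thus
$\sigma\subset\Delta_2\rtimes\sigma_2$ for some $\sigma_2$. This contradicts \eqref{end}, since $\Delta_2$ does not
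end at $v$.
\end{proof}

\section{Proof of main theorems}\label{pf}

\subsection{One step along a tower}
The following lemma does not involve the theta correspondence.

\begin{lem}\label{key}
Let $l\ge2$ be a level and put $x=\frac{l-1}2$. Let $\sigma$ and $\sigma'$ be tempered representations of $H(V_m)$
and $H(V_{m+2})$, with parameters $(\varphi,\vartheta)$ and $(\varphi',\vartheta')$. Suppose that
$\sigma'\le\ab^x\rtimes\sigma$. Then:
\begin{enumerate}
\item $\varphi'+S_{l-2}=\varphi+S_l$;
\item $\vartheta'(\rho)=\vartheta(\rho)$ for every good summand $\rho\ne S_{l-2}$ of $\varphi$;
\item $\vartheta'(S_l)=\vartheta(S_{l-2})$, provided that $l=2$ or $m_\varphi(S_{l-2})$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
For $t\in\C$ put $\Pi_t=\ab^t\rtimes\sigma$ and $\varphi_t=\ab^t+\varphi+\ab^{-t}$. We realize all induced
representations on fixed spaces by restriction to a maximal compact subgroup. If $t\in i\R$, then by (L1) the
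representation $\Pi_t$ is a sum of tempered representations with last name $\varphi_t$ and first names extending
$\vartheta$. Note also that $\varphi_x+S_{l-2}$ and $\varphi+S_l$ have the same twisted $\gamma$-factors, because
$S_a$ has the same twisted $\gamma$-factors as $\ab^{\frac{a-1}2}+\dots+\ab^{\frac{1-a}2}$.

(1) By (L4), $J(s,\tau,\Pi_t)=f(s)\Gamma(s,\tau,\varphi_t)^{-1}$ for $t\in i\R$, and hence for all $t$. Putting
$t=x$ and passing to the subquotient $\sigma'$, we get $\Gamma(s,\tau,\varphi')=\Gamma(s,\tau,\varphi_x)$. Therefore
\[
\Gamma(s,\tau,\varphi'+S_{l-2})=\Gamma(s,\tau,\varphi+S_l).
\]
These functions determine a tempered representation $\Phi$ of $W_E\times\SL_2(\C)$, as in \cite[Lemma 12.3]{GS}.
Indeed, for $\tau$ unitary supercuspidal and $a\ge1$, the order of the pole of $\Gamma(s,\tau,\Phi)$ at
$s=\frac{a+1}2$ is $m_\Phi(\phi_\tau\otimes S_a)-m_\Phi(\phi_\tau\otimes S_{a+2})$. This proves (1).

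(2) Let $\phi_\tau=\rho$, and consider
\[
N(s,t)=\gamma(s,\rho\otimes\varphi_t^\vee,\psi_E)\,M(s,\tau,\Pi_t).
\]
Up to an entire factor coming from the choice of Weyl group representatives, this is the composite of the standard
operators
\[
\tau_s\times\ab^t\rtimes\sigma\to\ab^t\times\tau_s\rtimes\sigma
\to\ab^t\times\tau_{-s}\rtimes\sigma\to\tau_{-s}\times\ab^t\rtimes\sigma,
\]
multiplied respectively by $\gamma(s-t,\rho,\psi_E)$, $\gamma(s,\rho\otimes\varphi^\vee,\psi_E)$ and
$\gamma(s+t,\rho,\psi_E)=\gamma(s+t,\rho^\vee,\psi_E)$. The middle operator, so normalized, is holomorphic at $s=0$
by (L5).

The outer operators are induced from $\GL_{k+1}(E)$, where $k=\dim\rho$, and their $\gamma$-factors are Shahidi's
local coefficients up to constants \cite{Sh}. So they preserve, up to constants, the standard Whittaker functionals,
which are entire and nonzero. At a pole, the leading Laurent coefficient would be a nonzero intertwining map into the
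kernel of a Whittaker functional. This is impossible if the target is irreducible. Hence $N$ is holomorphic near
$(0,t)$ whenever $\tau\times\ab^t$ is irreducible. This holds outside a closed discrete set of $t$. It holds at $t=x$,
because $\tau\ne\St_{l-2}$.

For $t\in i\R$, (L5) gives $N(0,t)=C\vartheta(\rho)$, where $C$ is the constant for $H(V_{m+2})$. By analytic
continuation, $N(0,x)=C\vartheta(\rho)$. By (1), $\varphi'$ contains $\rho$ and has the same twisted $\gamma$-factors as
$\varphi_x$. So (L5) also shows that $N(0,x)$ acts on the subquotient $\tau\rtimes\sigma'$ by $C\vartheta'(\rho)$. This
proves (2).

(3) Write $\varphi=\varphi^\circ+S_{l-2}$ and $\varphi'=\varphi^\circ+S_l$. If $l>2$, then $S_{l-2}$ has even multiplicity
in $\varphi^\circ$. So (2) gives
\[
\frac{\vartheta'(z_{\varphi'})}{\vartheta(z_\varphi)}=
\begin{cases}\vartheta'(S_l)/\vartheta(S_{l-2})&\text{if }l>2,\\ \vartheta'(S_2)&\text{if }l=2.\end{cases}
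\]
If $H$ is not metaplectic, the left side is $1=\beta_H$ by (L3). If $H$ is metaplectic, then
$\nu(\sigma')=\chi_W(-1)\nu(\sigma)$, so by (L3) the left side is $\chi_W(-1)\ep(\chi_WS_l)/\ep(\chi_WS_{l-2})$. By
\eqref{epchi}, this is $1$ for $l>2$ and $\beta_H$ for $l=2$.
\end{proof}

\subsection{Correspondence of last names}
If $l\ge2$ and $\theta_l(\pi)\ne0$, then Lemma \ref{key} applies to $\sigma=\theta_l(\pi)$ and
$\sigma'=\theta_{l-2}(\pi)$, by Lemma \ref{descent} and Proposition \ref{tri}.

\begin{prop}\label{last}
Suppose that $l\ge0$ and $\theta_l(\pi)\ne0$. Then $\theta_l(\pi)$ has last name $\phi-S_l$, and the chain and oddness
conditions hold for $l$. Moreover, there is a tempered $\pi^\flat$ with $\theta_l(\pi^\flat)\neq0$, whose last name
contains $S_j$ exactly once for $0<j<l$, and whose first name agrees with $\eta$ on $S_j$ for $j\le l$.
\end{prop}

\begin{proof}
For $l=0$ the last name is given by Theorem \ref{equal}, and for $l=1$ by the same theorem applied to $\theta_1(\pi)$.
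Lemma \ref{key}\,(1) then gives it for all $l$ by induction. In particular $S_l\subset\phi$. The lifts at smaller levels
are nonzero too, so the chain condition holds.

Suppose that $m_\phi(S_j)\ge2$ for some $0<j<l$, and write $\pi\subset\St_j\rtimes\pi_1$. Apply Lemma \ref{transfer} with
$G$ and $H$ exchanged, so at level $-l$. Case (ii) cannot occur, as $\St_j$ ends at $\frac{1-j}2\ne\frac{1-l}2$. Hence
$\theta_l(\pi_1)\ne0$. Repeating this, we reach a representation $\pi^\flat$ with $\theta_l(\pi^\flat)\neq0$ for which all
these multiplicities are at most $1$. By the chain condition for $\pi^\flat$, they equal $1$. We have removed summands only
in pairs, so the oddness condition holds for $\pi$. The assertion on first names is (L1).
\end{proof}

\subsection{Correspondence of first names}

\begin{prop}\label{first}
Suppose that $l\ge0$ and $\sigma=\theta_l(\pi)\ne0$. Then $\eta_\sigma=\xi_l\eta$ and $l\in\TT(\pi)$.
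\end{prop}

\begin{proof}
We use induction on $l$, for all dual pairs and both directions at once. For $l\le1$, use Theorem \ref{equal} as above.
Let $l\ge2$. By induction, $l-2\in\TT(\pi)$ and $\theta_{l-2}(\pi)$ has first name $\xi_{l-2}\eta$. So Lemma \ref{key} and
the oddness condition give
\begin{equation}\label{step}
\eta_\sigma(\rho)=\xi_l(\rho)\eta(\rho)\quad(\rho\ne S_{l-2}),\qquad\eta_\sigma(S_{l-2})=\xi_*\eta(S_l).
\end{equation}
Both assertions therefore reduce to
\begin{equation}\label{alt}
\eta(S_l)=-\eta(S_{l-2}),\qquad\text{or equivalently}\qquad\eta_\sigma(S_{l-2})=-\xi_*\eta(S_{l-2}).
\end{equation}
For $l=2$, the second form is \eqref{beta}. Let $l\ge3$. The first form allows us to replace $\pi$ by $\pi^\flat$. Then
$\phi_\sigma$ contains $S_j$ only once for $0<j<l$.

We claim that $\pi$ is the first lift of $\sigma$ to $\WW$. Let $k\ge0$ be minimal with $\theta_{-k}(\sigma)\ne0$, so that
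$k\le l$. Apply Proposition \ref{tri} to this lift. Case (A) contradicts the minimality of $k$. Case (B) would give
$2S_{k-2}\subset\phi_\sigma$ by Lemma \ref{jac}. So $\theta_{-k}(\sigma)$ is tempered. As $\pi=\theta_{-l}(\sigma)$ is also
tempered, Proposition \ref{roberts} forces $k=l$, as claimed.

If $l=3$, we now have $\theta_{-1}(\sigma)=0$ and $\theta_{-1}(\pi)\ne0$. Theorem \ref{equal}\,(1) gives
$\eta_\sigma(S_1)=-\sgn(V)\sgn(W)=-\eta(S_1)$, which is \eqref{alt}.

If $l\ge4$, the conservation relation gives $l(\sigma)=l-2$. By the induction hypothesis for the companion of
$(\sigma,\WW)$, we have $l-2\in\TT(\sigma)$. Hence
\[
\eta_\sigma(S_{l-2})=-\eta_\sigma(S_{l-4})=\xi_*\eta(S_{l-4})=-\xi_*\eta(S_{l-2}).
\]
The middle equality is \eqref{step} if $l>4$, and \eqref{beta} if $l=4$. The last holds because $l-2\in\TT(\pi)$.
\end{proof}

This proves Theorem \ref{main2}\,(1), and shows that $l(\pi)\in\TT(\pi)$. Theorem \ref{main2}\,(2) is part of Theorem
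\ref{equal}.

\begin{cor}\label{back}
Suppose that $k\ge2$ and that $\sigma=\theta_{-k}(\pi)$ is nonzero and tempered. Then $\phi_\sigma=\phi+S_k$, we have
$\eta_\sigma=\xi_k\eta$ on the good summands of $\phi$, and
\[
\eta_\sigma(S_k)=-\eta_\sigma(S_{k-2})=\xi_*\eta(S_{k-2}).
\]
Moreover, $m_\phi(S_j)$ is odd for $0<j<k$, and $k\notin\TT(\pi)$.
\end{cor}

\begin{proof}
All but the last assertion follow from Propositions \ref{last} and \ref{first} applied to $\pi=\theta_k(\sigma)$, together
with \eqref{beta} when $k=2$. If $S_k\subset\phi$, then $\xi_*\eta(S_k)=\eta_\sigma(S_k)=\xi_*\eta(S_{k-2})$, so alternation
fails at $k$.
\end{proof}

\subsection{First occurrence}
We prove Theorem \ref{main1} and Theorem \ref{main3}\,(1). If $l(\pi)=-1$, then $(\pi,\VV)$ and its companion both have
nonzero lifts at level $-1$. By Theorem \ref{equal}\,(1) and (L3), $S_1\not\subset\phi$, so $\TT(\pi)=\{-1\}$.

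Now let $l=l(\pi)\ge0$. We know that $l\in\TT(\pi)$, and must show that $l+2\notin\TT(\pi)$. Passing to the companion if
necessary, assume that $\VV$ is going-up, and let $\sigma=\theta_{-l-2}(\pi)$.

If $\sigma$ is tempered, Corollary \ref{back} shows that $l+2\notin\TT(\pi)$, that $l=0$ or $m_\phi(S_l)$ is odd, and that
$\sigma$ has the parameter given in Theorem \ref{main3}\,(1).

If $\sigma$ is not tempered, we are in case (B) of Proposition \ref{tri}, since $\theta_{-l}(\pi)=0$. Thus $l\ge1$ and
\begin{equation}\label{B}
\sigma=L(\St_{l+1}\ab^{-1/2};\sigma_1),\qquad\sigma_1=\theta_{-l}(\pi_1)\text{ tempered},\qquad
\pi_1\subset\St_l^{\times(h-1)}\rtimes\pi_0,
\end{equation}
with $h$ and $\pi_0$ as in Lemma \ref{jac}. Suppose that $m_\phi(S_l)$ is odd. Then $\pi$, $\pi_0$ and $\pi_1$ have the same
first name, and $l\in\TT(\pi_1)$. If $l\ge2$, this contradicts Corollary \ref{back} for $\pi_1$. If $l=1$, it contradicts
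Theorem \ref{equal}\,(1), because $\theta_{-1}(\pi_1)\ne0$ and $\theta_{-1}(\pi)=0$. So $m_\phi(S_l)$ is even, and again
$l+2\notin\TT(\pi)$.

This proves Theorem \ref{main1}\,(1), and part (2) now follows from Theorem \ref{equal}. We have also shown that $\sigma$ is
tempered if and only if $l=0$ or $m_\phi(S_l)$ is odd, which completes Theorem \ref{main3}\,(1).

\subsection{Non-tempered first lifts}
We prove Theorem \ref{main3}\,(2). Here \eqref{B} holds with $m_\phi(S_l)=2h$. The last names of $\pi_0$ and $\pi_1$ are
$\phi_0=\phi-2hS_l$ and $\phi_1=\phi-2S_l$, and both first names agree with $\eta$ on the good summands of $\phi_0$. By
Theorem \ref{main1}, $l(\pi_0)=l-2$, which gives the formula for $m^{\mathrm{up}}(\pi_0)$.

The first lift of $\pi_0$ to $\VV$ is $\sigma_0=\theta_{-l}(\pi_0)$, and it is tempered. For $l=1$ this holds because
$l(\pi_0)=-1$. For $l\ge2$, removing $2hS_l$ changes neither $\alpha$ nor, in the odd orthogonal case, $\nu$. So $\VV$ is
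going-up for $\pi_0$, and Theorem \ref{main3}\,(1) applies to $\pi_0$.

Let $i\in\{0,1\}$. By Corollary \ref{back} if $l\ge2$, and by Theorem \ref{equal} if $l=1$, the representation
$\sigma_i=\theta_{-l}(\pi_i)$ has last name $\phi_i+S_l$, and its first name equals $\xi_l\eta=\xi_{l+2}\eta$ on the good
summands of $\phi_0$. On the remaining good summand,
\[
\eta_{\sigma_i}(S_l)=
\begin{cases}
\xi_*\eta(S_{l-2})=-\xi_*\eta(S_l)&\text{if }l\ge2,\\
\sgn(V)\sgn(W)=-\eta(S_1)&\text{if }l=1.
\end{cases}
\]
In the second line we used $\theta_{-1}(\sigma_i)\ne0$ and $\theta_{-1}(\pi)=0$. So $\sigma_0$ and $\sigma_1$ both have first name
$\xi_{l+2}\eta$. The parameter of $\sigma$ now follows from \eqref{B} and (L2).

\subsection{Higher lifts}
Proposition \ref{roberts} and (L2) give Theorem \ref{main2}\,(3). They also give Theorem \ref{main3}\,(3) when the first lift is
tempered.

In the remaining case, $l=l(\pi)>0$ and $m_\phi(S_l)$ is even. Let $k\ge l+4$. If $\theta_{-k}(\pi)$ were tempered, Corollary
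\ref{back} would make $m_\phi(S_l)$ odd. In case (B) of Proposition \ref{tri}, the same corollary applied to
$\theta_{2-k}(\pi_1)$ would make the multiplicity of $S_l$ in $\phi-2S_{k-2}$ odd. Both are impossible, so (A) holds. This
completes the proof of Theorem \ref{main3}.

\subsection{Central characters}
Let $G$ be metaplectic. In the Schr\"odinger model $\Sc(V^{n/2})$ of $\omega_{V,W}$, the element $-1\in H$ acts by
$f(y)\mapsto f(-y)$. The element $\zeta\in G$ acts by $\chi_\psi(\zeta)\chi_V(-1)^{n/2}$ times the same operator. Hence
$\nu(\sigma)=\nu(\pi)\chi_V(-1)^{n/2}$ for every quotient $\pi\boxtimes\sigma$, and Theorem \ref{main4} follows from (L3). \qed

\appendix

\section{Local factors}\label{factors}

Let $\rho_0$ be an irreducible conjugate self-dual representation of $W_E$, and put
$d(\rho_0)=\det(-\mathrm{Frob}\mid\rho_0^{I_E})$. If $\rho_0$ has inertia invariants, it is an unramified character of order at most
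$2$. So $d(\rho_0)=-1$ if $\rho_0=\one$, and $d(\rho_0)=1$ otherwise. By definition,
$\ep(\rho_0\otimes S_a)=\ep(\rho_0)^ad(\rho_0)^{a-1}$ for $a\geq1$. Also $\ep(\rho_0)^2$ equals $\det\rho_0(-1)$ if $E=F$, and equals $1$ if
$E\ne F$ \cite[Proposition 5.1]{GGP}. In particular, if $E=F$ and $\chi^2=\one$, then
\begin{equation}\label{epchi}
\ep(\chi S_a)=d(\chi)\,\chi(-1)^{a/2}\qquad\text{for even }a>0 .
\end{equation}

\begin{lem}\label{root}
Put $\chi=\chi_V\chi_W$.
\begin{enumerate}
\item If $\kappa=2$, then $\xi(S_j)=-\beta_G\beta_H$ for all $j>0$.
\item For good $\rho$ and every level $l\ge1$,
\[
\xi_l(\rho)=\ep(\rho\otimes S_{l-1})\cdot
\begin{cases}
1&\text{if }E\ne F,\\
\det\rho(-1)^{\frac{l-1}2}&\text{if }E=F,\ \kappa=1,\\
\ep(\rho\chi)\chi(-1)^{\frac12\dim\rho}&\text{if }E=F,\ \kappa=2 .
\end{cases}
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both sides equal $-1$ if $E\ne F$. If $E=F$, both equal $-d(\chi)$, by \eqref{epchi}.

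(2) For $l=\kappa$ this is the definition of $\xi$. Write $\rho=\rho_0\otimes S_a$. Since $S_a\otimes S_b$ has $\min(a,b)$ summands,
\[
\ep(\rho\otimes S_b)=\ep(\rho_0)^{ab}\,d(\rho_0)^{ab-\min(a,b)} .
\]
If $E=F$, then $\ep(\rho_0)^{2a}=\det\rho(-1)$, which is $1$ when $\kappa=2$. So in every case, replacing $l$ by $l+2$ multiplies the right side
of (2) by $d(\rho_0)^{\min(a,l+1)-\min(a,l-1)}$. This is $-1$ exactly when $\rho=S_l$. The left side changes in the same way.
\end{proof}

\section{Prasad's conjectures}\label{prasad}

The following theorem describes the levels $|l|\le1$, and is also the starting point of \cite{AG1}. It is proved in \cite{GI1,GI2} for unitary
pairs, in \cite{At1,AG2} for symplectic and even orthogonal groups (see also \cite{CZ}), and in \cite[Theorems 1.1, 1.4 and 1.5]{GS} for
metaplectic and odd orthogonal groups. It holds in both directions of lifting.

\begin{thm}\label{equal}
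Let $\pi$ be tempered with parameter $(\phi,\eta)$.
\begin{enumerate}
\item Let $\kappa=1$. Then $\theta_{-1}(\pi)\ne0$ if and only if $S_1\not\subset\phi$ or $\eta(S_1)=\sgn(V)\sgn(W)$. In that case the lift has
last name $\phi+S_1$, and its first name extends $\eta$.
\item Let $\kappa=2$. Then $\theta_0(\pi)\ne0$ if and only if $\sgn(V)=\alpha(\pi)$, where $\sgn(V)$ is replaced by $\nu(\pi)$ when $G$ is odd
orthogonal. In that case the lift has parameter $(\phi,\xi\eta)$.
\end{enumerate}
\end{thm}

\end{document}
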